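\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Constants for Aggregation and Sparse Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gaussian regression with fixed design, the best of $K$ affine estimators can be mimicked at a price $c\sigma^2(\log K)/n$. We find the smallest possible value of $c$. It is $2$ for deterministic functions, $2.5100\ldots$ for least squares estimators, and $4$ for arbitrary affine estimators, with no symmetry, commutativity or boundedness assumption. The first two constants are attained by averaging exponentially weighted aggregates computed on noisier copies of the data. The third is obtained by a minimax argument. For least squares estimators we also determine the whole trade-off between the price of dimension and the price of aggregation. As a consequence, one adaptive estimator satisfies a sharp sparsity oracle inequality with the asymptotically exact remainder $2\sigma^2s\log(M/s)/n$, under \emph{no condition on the dictionary}.
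\end{abstract}

\section{Introduction}

Exponential weighting has long been known to combine estimators at the optimal rate. In this paper we study the constant in front of that rate, and what it implies for regression under sparsity.

We work in the framework of \citet{RT12}. We observe
\begin{equation}\label{model}
Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the design points $x_i$ are deterministic and the $\xi_i$ are independent $\cN(0,\sigma^2)$ with known $\sigma>0$. Functions are identified with the vectors of their values, so that $\bY=\eta+\xi$ in $\R^n$. We write $|\cdot|_2$ for the Euclidean norm, $\|f\|^2=|f|_2^2/n$, and $R(\hat f)=\|\hat f-\eta\|^2$.

We are given \emph{affine estimators}
\begin{equation}\label{affine}
\hat f_j=A_j\bY+b_j,\qquad j=1,\dots,K,
\end{equation}
with deterministic $A_j\in\R^{n\times n}$ and $b_j\in\R^n$. We are also given a prior $\pi$ with positive entries in the simplex $\Lambda^K$ of probability vectors. The goal is an estimator $\tilde f$ that satisfies the sharp oracle inequality
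\begin{equation}\label{OI}
\E R(\tilde f)\le\min_{1\le j\le K}\Bigl\{\E R(\hat f_j)+\frac{c\sigma^2}{n}\log\frac1{\pi_j}\Bigr\}
\qquad\text{for all }\eta\in\R^n .
\end{equation}
We say that $c$ is \emph{attainable} for a class of affine estimators if such an $\tilde f$ exists for every $n$, every finite family in the class and every prior. Three nested classes are of interest: deterministic functions ($A_j=0$), orthogonal projections of $\bY$ onto linear or affine subspaces, and all affine estimators.

Exponential weights attain $c=4$ for projections \citep{LB06} and for deterministic functions \citep{DT08}. They attain $c=8$ when $b_j=0$ and the $A_j$ are symmetric, positive semidefinite and commute \citep{DS12}. These results form Theorems 3.1 and 4.1 of \citet{RT12}, from which all the sparsity oracle inequalities of that paper are derived. \citet{DS12} also obtain $c=4$ when $\Tr A_j\le\Tr A_j^\top A_j$ and $A_jb_j=A_j^\top b_j=0$. This trace condition excludes symmetric matrices with spectrum in $[0,1]$ that are not projections. Following \citet{DRXZ14}, \citet{Bel18} removed all structural assumptions by means of $Q$-aggregation. His constant is $c=60\phi^2$, where $\phi=\max(1,\frac12\max_{j,k}\|A_j-A_k\|_{\rm op})$, and his bounds also hold in deviation. The available lower bounds \citep{Tsy03,Bel18} establish the rate $(\log K)/n$, up to a constant; see \citet{Peng26} for a recent account. \citet{Bel18} asked whether the nature of the matrices affects the price of aggregation, and showed that it does not affect the rate. We show that it does affect the constant.

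Let $\gamma_*=0.7968\ldots$ be the root in $(0,1)$ of $-\log(1-\gamma)=2\gamma$, and set $c_*=2/\gamma_*=2.5100\ldots$

\begin{theorem}\label{main}
The smallest attainable constant in \eqref{OI} is
\begin{enumerate}
\item[(i)] $c=2$ for deterministic functions;
\item[(ii)] $c=c_*$ for projection estimators;
\item[(iii)] $c=4$ for arbitrary affine estimators.
\end{enumerate}
In each case, smaller constants fail already for diagonal matrices $A_j$ and the uniform prior.
\end{theorem}

Part (i) is a continuous-time version of the progressive mixture argument \citep{Bar87,Yang00,Cat04}, and we claim little novelty for it. Parts (ii) and (iii), and the consequences of (ii) for sparse estimation, are the main contributions. The estimators for (i) and (ii) are explicit. For (iii) we prove existence but give no closed formula.

Section~\ref{sec:lim} contains the lower bounds and introduces the weights that we use. Section~\ref{sec:oi} gives the oracle inequalities for functions and projections, and Section~\ref{sec:aff} treats general affine estimators. Together they prove Theorem~\ref{main}. Section~\ref{sec:sparse} deals with coordinatewise, fused and group sparsity, and Section~\ref{sec:rel} with related problems. The longer proofs are in the Appendix.

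\section{Limits of Aggregation and Exponential Weighting}\label{sec:lim}

\subsection{Lower Bounds for All Estimators}

Let $P_j$ be the orthogonal projection onto an affine subspace $V_j$ of dimension $d_j$. The risk of $\hat f_j=P_j(\bY)$ is $\|P_j(\eta)-\eta\|^2+\sigma^2d_j/n$. In sparse problems $d_j$ is much smaller than $\log(1/\pi_j)$, so it is worth paying more for the former in order to pay less for the latter. We call a pair $(a,c)$ of nonnegative numbers attainable if, for every $n$, every finite family of subspaces and every prior, some estimator satisfies
\begin{equation}\label{OIac}
\E R(\tilde f)\le\min_{1\le j\le K}\Bigl\{\|P_j(\eta)-\eta\|^2+\frac{\sigma^2}{n}\Bigl(a\,d_j+c\log\frac1{\pi_j}\Bigr)\Bigr\}
\qquad\text{for all }\eta\in\R^n .
\end{equation}
For $a=1$ this is \eqref{OI}. Define
\begin{equation}\label{alpha}
\alpha(\gamma)=\frac1\gamma\log\frac1{1-\gamma}-1=\sum_{k\ge1}\frac{\gamma^k}{k+1},\qquad 0<\gamma<1 .
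\end{equation}
This function increases from $0$ to $\infty$, and $\alpha(\gamma_*)=1$. Since $\alpha(1/2)<1<\alpha(4/5)$, we have $1/2<\gamma_*<4/5$.

\begin{theorem}\label{lower}
\begin{enumerate}
\item[(i)] If $c$ is attainable for deterministic functions, then $c\ge2$.
\item[(ii)] If $(a,c)$ is attainable, then $c>2$ and $a\ge\max\{1,\alpha(2/c)\}$. In particular, $a=1$ requires $c\ge c_*$.
\item[(iii)] If $c$ is attainable for affine estimators, then $c\ge4$.
\end{enumerate}
These conclusions hold even if only the uniform prior and diagonal matrices with entries in $[0,1]$ are allowed, with $b_j=0$ in (ii) and (iii).
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

All three bounds come from one construction, in which the signal occupies one of $K$ blocks of coordinates and is just too weak for that block to be located.

\subsection{Exponential Weights on Noisier Data}

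For $0<t\le1$, $0<\nu<1$ and $x\in\R^n$, define
\begin{equation}\label{weights}
\lambda_j^{t,\nu}(x)\propto\pi_j(1-\nu)^{d_j/2}\exp\Bigl(-\frac{\nu t}{2\sigma^2}|x-P_j(x)|_2^2\Bigr),
\qquad
g_{t,\nu}(x)=\sum_{j=1}^K\lambda_j^{t,\nu}(x)P_j(x),
\end{equation}
where the weights sum to one. When all $d_j=0$, we also allow $\nu=1$ and omit the factor $(1-\nu)^{d_j/2}$. We evaluate $g_{t,\nu}$ at a copy of the data with noise variance $\sigma^2/t$, and then average out the added noise:
\begin{equation}\label{gbar}
\bar g_{t,\nu}=\E\bigl[g_{t,\nu}\bigl(\bY+\sigma\sqrt{1/t-1}\,\zeta\bigr)\bigm|\bY\bigr],
\end{equation}
where $\zeta\sim\cN(0,\bI)$ is independent of $\bY$. This is a nonrandomized estimator.

For linear subspaces, the weights \eqref{weights} are posterior model probabilities under a $g$-prior \citep{Zel86}. The aggregate of \citet{LB06} corresponds to $t=1$ and $\nu=1/2$, with a different factor for the dimension. Our aggregates are averages of $\bar g_{t,\nu}$ along a curve in the $(t,\nu)$ plane, which lets us use values of $\nu$ above $1/2$. Integrating quadratic risks over noise levels is a known device in predictive density estimation \citep{GLX06} and in information theory \citep{GSV05}.

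\section{Oracle Inequalities}\label{sec:oi}

We write $\cK(\lambda,\pi)=\sum_j\lambda_j\log(\lambda_j/\pi_j)$. Taking for $\lambda$ a vertex of $\Lambda^K$ in the bounds below gives inequalities of the form \eqref{OI} or \eqref{OIac}. We begin with deterministic functions, that is, with $V_j=\{f_j\}$.

\begin{theorem}\label{det}
For deterministic $f_1,\dots,f_K$, the aggregate $\tilde f=\int_0^1\bar g_{t,1}\,dt$ satisfies
\[
\E R(\tilde f)\le\min_{\lambda\in\Lambda^K}\Bigl\{\sum_{j=1}^K\lambda_jR(f_j)+\frac{2\sigma^2}{n}\cK(\lambda,\pi)\Bigr\}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:det}.
\end{proof}

For projections, added noise inflates the variance term $\sigma^2d_j/n$, and the curve must be chosen so that the averaging in \eqref{gbar} compensates for this. Fix $\gamma\in[\gamma_*,1)$. The function $h(\nu)=\nu(1-\nu)\alpha(\nu)$ has derivative $\nu(1-\alpha(\nu))$, so it increases on $(0,\gamma_*]$ from $0$ to $\gamma_*(1-\gamma_*)$. Since $\gamma\ge\gamma_*>1/2$, there is a unique $\nu_0\in(0,\gamma_*]$ with $h(\nu_0)=\gamma(1-\gamma)$. For $0<\nu\le\gamma$, set
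\begin{equation}\label{path}
t(\nu)=\begin{cases}\alpha(\nu),&\nu\le\nu_0,\\[3pt]
\dfrac{\gamma(1-\gamma)}{\nu(1-\nu)},&\nu\ge\nu_0,\end{cases}
\qquad z(\nu)=\nu\,t(\nu).
\end{equation}
We have $t(\nu_0)\le1$ and $t(\gamma)=1$, so $t\le1$ throughout, by concavity of $\nu(1-\nu)$. The function $z$ is continuous and increases from $0$ to $\gamma$. Define
\begin{equation}\label{agg}
\tilde f_\gamma=\frac1\gamma\int_0^\gamma\bar g_{t(\nu),\nu}\,z'(\nu)\,d\nu .
\end{equation}
For $\gamma=\gamma_*$, the curve is simply $t=\alpha(\nu)$, and $z'(\nu)=\nu/(1-\nu)$.

\begin{theorem}\label{proj}
For any affine subspaces $V_1,\dots,V_K$ and any $\gamma\in[\gamma_*,1)$,
\[
\E R(\tilde f_\gamma)\le\min_{\lambda\in\Lambda^K}\Bigl\{\sum_{j=1}^K\lambda_j\Bigl(\|P_j(\eta)-\eta\|^2+\alpha(\gamma)\frac{\sigma^2d_j}{n}\Bigr)+\frac{2\sigma^2}{\gamma n}\cK(\lambda,\pi)\Bigr\}.
\]
In particular, $\tilde f_{\gamma_*}$ satisfies \eqref{OI} with $c=c_*$.
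\end{theorem}

\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

Taking $\gamma=\max(\gamma_*,2/c)$ and comparing with Theorem~\ref{lower}(ii), we obtain a complete description of the attainable pairs.

\begin{corollary}\label{region}
The pair $(a,c)$ is attainable if and only if
\[
c>2\qquad\text{and}\qquad a\ge\max\Bigl\{1,\ \frac c2\log\frac{c}{c-2}-1\Bigr\}.
\]
\end{corollary}

\section{Aggregation of Affine Estimators}\label{sec:aff}

We now drop all assumptions on the family \eqref{affine}.

\begin{theorem}\label{aff}
For any matrices $A_j$, any vectors $b_j$ and any prior $\pi$, there exists an estimator $\tilde f$ such that, for all $\eta\in\R^n$,
\[
\E R(\tilde f)\le\min_{\lambda\in\Lambda^K}\Bigl\{\sum_{j=1}^K\lambda_j\,\E R(\hat f_j)+\frac{4\sigma^2}{n}\cK(\lambda,\pi)\Bigr\}.
\]
\end{theorem}

This halves the constant in Theorem 4.1 of \citet{RT12} and removes its hypotheses. By Theorem~\ref{lower}(iii), the constant cannot be lowered, even for commuting matrices. The estimator is a limit of convex combinations of rules that are nearly minimax over finite sets of regression functions.

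Theorem~\ref{aff} follows by duality from an inequality about Bayes risks. It bounds what an affine rule can gain from knowing a label $J$ by the mutual information $I(J;\bY)$ between the label and the data.

\begin{proposition}\label{bayes}
Let $(J,\eta)$ be a random pair that takes finitely many values in $\{1,\dots,K\}\times\R^n$ and is independent of $\xi$. Then, for any affine estimators \eqref{affine},
\[
\E\bigl|\E[\eta\mid\bY]-\eta\bigr|_2^2\le\E|\hat f_J-\eta|_2^2+4\sigma^2I(J;\bY).
\]
\end{proposition}

Both results are proved in Appendix~\ref{app:aff}.

\section{Sparse Estimation}\label{sec:sparse}

\subsection{Sparsity Pattern Aggregation}

Let $f_1,\dots,f_M$ be an arbitrary dictionary with design matrix $\bX$, and let $\ff_\theta=\bX\theta$. Denote by $|\theta|_0$ the number of nonzero entries of $\theta$. As in \citet{RT11,RT12}, we associate with each pattern $\pp\in\{0,1\}^M$ the least squares estimator on $V_\pp=\operatorname{span}\{f_j:\pp_j=1\}$. This space has dimension at most $|\pp|=\sum_j\pp_j$. Set
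\[
L_M(s)=\log\binom Ms+\log\bigl((s+1)(s+2)\bigr),\qquad \pi_\pp\propto e^{-L_M(|\pp|)} .
\]
Since $\sum_{s\ge0}\{(s+1)(s+2)\}^{-1}=1$, we have $\log(1/\pi_\pp)\le L_M(|\pp|)$. Let $\tilde f^{\rm C}_\gamma$ be the aggregate \eqref{agg} for this family and this prior.

\subsection{Sparsity Oracle Inequalities}

\subsubsection{Coordinatewise sparsity}

Theorem~\ref{proj} immediately gives the following bound.

\begin{corollary}\label{coord}
For any dictionary and any $\gamma\in[\gamma_*,1)$,
\[
\E R(\tilde f^{\rm C}_\gamma)\le\inf_{\theta\in\R^M}\Bigl\{\|\ff_\theta-\eta\|^2+\frac{\sigma^2}{n}\Bigl(\alpha(\gamma)|\theta|_0+\frac2\gamma L_M(|\theta|_0)\Bigr)\Bigr\}.
\]
\end{corollary}

Write $\ell_s=\log(eM/s)$. For $|\theta|_0=s$, the remainder in \citet{RT12} is $(9s\ell_s+2)\sigma^2/n$. With the present prior, the theorem of \citet{LB06} gives $(s+4L_M(s))\sigma^2/n$. Corollary~\ref{coord} with $\gamma=\gamma_*$ replaces this $4$ by $c_*$, and larger values of $\gamma$ bring it arbitrarily close to $2$.

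The best $\gamma$ depends on $s$. We choose it from the data by means of the sample cloning of \citet{Nem00}. Let $\varphi(x)=\sqrt{\log(ex)/x}$, which decreases on $[1,\infty)$ from $1$ to $0$, and let $\varepsilon=\varphi(\ell_1)/2$. With $\zeta\sim\cN(0,\bI)$ independent of $\bY$, the vectors
\[
\bY'=\bY+\sigma\sqrt{\frac{\varepsilon}{1-\varepsilon}}\,\zeta,\qquad
\bY''=\bY-\sigma\sqrt{\frac{1-\varepsilon}{\varepsilon}}\,\zeta
\]
are independent and follow model \eqref{model} with variances $\sigma^2/(1-\varepsilon)$ and $\sigma^2/\varepsilon$. From $\bY'$, compute $\tilde f^{\rm C}_{\gamma_k}$ for $\gamma_k=1-1/(k+4)$ and $k=1,\dots,\lceil\ell_1\rceil$. Combine these estimators on $\bY''$ by Theorem~\ref{det} with the uniform prior. Let $\tilde f^{\rm C}$ be the conditional expectation of the result given $\bY$.

\begin{theorem}\label{adapt}
For any dictionary, any $\eta\in\R^n$ and all $s=1,\dots,M$,
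\[
\E R(\tilde f^{\rm C})\le\min_{|\theta|_0\le s}\|\ff_\theta-\eta\|^2+\frac{2\sigma^2}{n}\,s\ell_s\bigl(1+12\varphi(\ell_s)\bigr).
\]
\end{theorem}

\begin{proof}
Fix $s$, and write $\ell=\ell_s$ and $\varphi=\varphi(\ell)$, so that $\varphi(\ell_1)\le\varphi\le1$. Take $k=\lceil\ell\rceil$. Then $\gamma_k\ge4/5$, $1/\gamma_k\le(\ell+4)/(\ell+3)$ and $\alpha(\gamma_k)\le\frac54\log(\ell+5)$. The function $s\mapsto s\ell_s$ increases on $[1,M]$, and $(s+1)(s+2)\le e^{2s}$. Hence $L_M(s')\le s(\ell+2)$ for all $s'\le s$, and
\[
\alpha(\gamma_k)s'+\frac{2}{\gamma_k}L_M(s')
\le s\Bigl(2\ell+6+\frac54\log(\ell+5)\Bigr)
\le s\bigl(2\ell+9\log(e\ell)\bigr)
\le2s\ell\Bigl(1+\frac92\varphi\Bigr).
\]
Using $\bY'$ multiplies this by $1/(1-\varepsilon)\le1+\varphi$. By Corollary~\ref{coord}, the remainder of the $k$th estimator is therefore at most $2s\ell(1+10\varphi)\sigma^2/n$. By Theorem~\ref{det}, applied conditionally on $\bY'$, the second step adds at most $\sigma^2/n$ times
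\[
\frac2\varepsilon\log\lceil\ell_1\rceil\le\frac{4\log(e\ell_1)}{\varphi(\ell_1)}=4\ell_1\varphi(\ell_1)\le4s\ell\varphi .
\]
The final conditional expectation does not increase the risk.
\end{proof}

The remainder in Theorem~\ref{adapt} is $(2+o(1))\sigma^2s\log(M/s)/n$ as $M/s\to\infty$. The constant $2$ cannot be lowered, since this is the minimax risk over $s$-sparse vectors for an orthogonal design \citep{DJHS92,SC16}; a short proof of its optimality is given at the end of Appendix~\ref{app:lower}. The same constant is known for isotropic Gaussian designs \citep{SC16,GGWM24}. Theorem~\ref{adapt} shows that no design is asymptotically harder for prediction than the orthogonal one, even when the model is misspecified and $s$ is unknown.

\subsubsection{Fused sparsity}

Let $D$ be an invertible $M\times M$ matrix, such as the matrix of first differences. Since $\ff_\theta=(\bX D^{-1})D\theta$, we may apply the above to the columns of $\bX D^{-1}$. Corollary~\ref{coord} and Theorem~\ref{adapt} then hold with $|D\theta|_0$ in place of $|\theta|_0$.

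\subsubsection{Group sparsity}

Let $B_1,\dots,B_G$ be subsets of $\{1,\dots,M\}$, possibly overlapping. For $S\subseteq\{1,\dots,G\}$, put $B_S=\bigcup_{k\in S}B_k$. Let $\tilde f^{\rm G}_\gamma$ be the aggregate \eqref{agg} for the spaces $\operatorname{span}\{f_j:j\in B_S\}$ and the prior $\pi_S\propto e^{-L_G(|S|)}$. Theorem~\ref{proj} gives the following.

\begin{corollary}
For any dictionary, any groups and any $\gamma\in[\gamma_*,1)$,
\[
\E R(\tilde f^{\rm G}_\gamma)\le\min_{S}\ \min_{\operatorname{supp}(\theta)\subseteq B_S}\Bigl\{\|\ff_\theta-\eta\|^2+\frac{\sigma^2}{n}\Bigl(\alpha(\gamma)|B_S|+\frac2\gamma L_G(|S|)\Bigr)\Bigr\}.
\]
\end{corollary}

Neither of the two constants can be decreased while the other is kept fixed. Indeed, the example that proves $a\ge\alpha(2/c)$ in Theorem~\ref{lower}(ii) is a group sparse model with $|S|=1$, and $L_G(1)=\log G+\log6$.

\section{Related Problems}\label{sec:rel}

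\emph{Computation.} We do not know a closed-form estimator that attains the constant $4$ in Theorem~\ref{aff}. The aggregates of Section~\ref{sec:sparse} are explicit, but they involve sums over all patterns, and we make no claim about their computational cost.

\emph{Deviations.} Our bounds hold in expectation. Exponential weights are suboptimal in deviation, whereas $Q$-aggregation is rate optimal \citep{DRZ12,Bel18}. We do not determine the optimal constants in deviation.

\emph{Other models.} The proofs use Gaussian noise with known variance. For random design, see \citet{HRW26} on the optimality of exponential weights in expectation. For convex and linear aggregation of affine estimators, the optimal rates are studied by \citet{Peng26}.

\appendix
\section{Appendix}

By rescaling, we assume that $\sigma=1$, and we multiply all risks by $n$. We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product of vectors, and for the Frobenius norm and inner product of matrices. Every function to which we apply Gaussian integration by parts is smooth, with derivatives of at most polynomial growth. This also justifies differentiation under the expectation.

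\subsection{Proof of Theorem~\ref{lower}}\label{app:lower}

We use a block version of the classical single spike prior. Let $q$ be either the point mass at $1$ or $\cN(0,u)$ with $u>0$. Let $m_q$ be its second moment, and let $D_q$ be the Kullback--Leibler divergence of $q*\cN(0,1)$ from $\cN(0,1)$. Thus
\[
(m_q,D_q)=\bigl(1,\tfrac12\bigr)\qquad\text{or}\qquad(m_q,D_q)=\bigl(u,\tfrac12(u-\log(1+u))\bigr).
\]
Fix $\varepsilon>0$. For an integer $T$, let $K=\lceil e^{(D_q+4\varepsilon)T}\rceil$ and $n=KT$, and split the coordinates into $K$ blocks of size $T$. Draw $J$ uniformly. Draw the entries of $\eta$ in block $J$ independently from $q$, and set the other entries to zero.

\begin{lemma}\label{block}
As $T\to\infty$, the Bayes risk $\inf_{\tilde f}\E|\tilde f-\eta|^2$ equals $(1-o(1))m_qT$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the likelihood ratio of block $j$ being active against its being pure noise. The posterior probability of $\{J=j\}$ is $w_j=Z_j/\sum_kZ_k$. Call block $j$ typical if $|\log Z_j-D_qT|\le\varepsilon T$. By the law of large numbers, the active block is typical with probability tending to one. By a change of measure, each inactive block is typical with probability at least $\frac12e^{-(D_q+\varepsilon)T}$ for large $T$.

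The number of typical inactive blocks is thus binomial with mean at least $e^{3\varepsilon T}/4$. By Chebyshev's inequality, it exceeds $e^{3\varepsilon T}/8$ with probability tending to one. On these events, $w_J\le8e^{-\varepsilon T}$. Hence $\E w_J^2\to0$.

The vectors $\theta_j=\E[\eta\mid J=j,\bY]$ have disjoint supports, so the posterior mean $\mu=\sum_jw_j\theta_j$ satisfies
\[
\E|\mu|^2=\E\sum_jw_j^2|\theta_j|^2=\E\bigl[w_J|\theta_J|^2\bigr]\le(\E w_J^2)^{1/2}(\E|\eta|^4)^{1/2}=o(T).
\]
The Bayes risk is $m_qT-\E|\mu|^2$.
\end{proof}

Let $\Pi_j$ be the projector onto block $j$, and let $\pi$ be uniform. In each case below, we bound the minimum in the oracle inequality by its $J$th term and average over $(J,\eta)$. We then divide by $T$, and let $T\to\infty$ and $\varepsilon\to0$.

(i) Let $q$ be the point mass, and let $f_j$ be the indicator of block $j$. Then $f_J=\eta$, and we obtain $1\le c/2$.

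(ii) Let $q=\cN(0,u)$ and $\hat f_j=\Pi_j\bY$. Then $\Pi_J\eta=\eta$ and $d_J=T$, so
\[
u\le a+\frac c2\bigl(u-\log(1+u)\bigr)\qquad\text{for all }u>0 .
\]
If $c\le2$, this gives $a\ge\log(1+u)$ for all $u$, which is impossible. If $c>2$, take $\gamma=2/c$ and $u=\gamma/(1-\gamma)$ to get $a\ge\alpha(\gamma)$. Finally, the case $K=1$, $V_1=\R^n$ gives $a\ge1$, because the minimax risk over $\R^n$ is $n$.

(iii) Let $q=\cN(0,u)$ and $\hat f_j=\frac u{1+u}\Pi_j\bY$. Then $\E|\hat f_J-\eta|^2=Tu/(1+u)$, so
\[
\frac{u^2}{1+u}\le\frac c2\bigl(u-\log(1+u)\bigr)\le\frac{cu^2}{4}.
\]
Letting $u\to0$ gives $c\ge4$. \qed

\medskip
To see that the constant $2$ in Theorem~\ref{adapt} is optimal, take $s$ independent copies of the construction in (i) on disjoint sets of coordinates. Then $\eta$ is $s$-sparse in a dictionary of $M=sK$ indicators. Bayes risks add over the copies, so the Bayes risk is $(1-o(1))sT=(2/(1+8\varepsilon)-o(1))\,s\log(M/s)$.

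\subsection{A potential function, and proof of Theorem~\ref{det}}\label{app:det}

Let $\Pi_j$ now denote the linear part of $P_j$. Put
\[
q_j(x)=|x|^2-|x-P_j(x)|^2=2\ip{x}{P_j(x)}-|P_j(x)|^2,
\]
so that $\nabla q_j=2P_j$. For $z,w>0$ and $\rho\ge0$, let $X\sim\cN(\eta,w\bI)$ and
\[
F(x)=\log\sum_j\pi_je^{zq_j(x)/2-\rho d_j},\qquad \Psi(z,\rho,w)=\E F(X)-\frac z2|\eta|^2 .
\]
Let $\lambda_j(x)=\pi_je^{zq_j(x)/2-\rho d_j-F(x)}$ and $g=\sum_j\lambda_jP_j$. These are the quantities in \eqref{weights} when
\begin{equation}\label{param}
z=\nu t,\qquad\rho=-\tfrac12\log(1-\nu),\qquad w=1/t ,
\end{equation}
where we take $\rho=0$ if $\nu=1$. In that case, we realize $X$ as $\bY+\sqrt{1/t-1}\,\zeta$ and write $\bar g=\E[g(X)\mid\bY]$. Define
\[
d=\E\sum_j\lambda_j(X)d_j,\qquad v=\E\sum_j\lambda_j(X)|P_j(X)-g(X)|^2,
\]
\[
\cR=\E|g(X)-\eta|^2,\qquad\bar\cR=\E|\bar g-\eta|^2\le\cR .
\]
Direct differentiation gives $\nabla F=zg$, $\nabla\log\lambda_j=z(P_j-g)$ and
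\begin{equation}\label{jac}
\nabla g=\sum_j\lambda_j\Pi_j+z\sum_j\lambda_j(P_j-g)(P_j-g)^\top\succeq0 .
\end{equation}
Thus $\E\dv g(X)=d+zv$, and Stein's identity gives $\E\ip{g(X)}{X-\eta}=w(d+zv)$. We also have
\[
\E\sum_j\lambda_j(X)q_j(X)=2\E\ip{g(X)}{X}-\E|g(X)|^2-v .
\]
Using the heat equation for the derivative in $w$, we obtain
\begin{equation}\label{partials}
\partial_z\Psi=-\frac{\cR+v}2+w(d+zv),\qquad
\partial_\rho\Psi=-d,\qquad
\partial_w\Psi=\frac z2(d+zv).
\end{equation}
Finally, $\E q_j(\bY)=|\eta|^2-|P_j(\eta)-\eta|^2+d_j$. By Jensen's inequality, for every fixed $p\in\Lambda^K$,
\begin{equation}\label{endpoint}
-\frac2z\Psi(z,\rho,1)\le\sum_jp_j\Bigl(|P_j(\eta)-\eta|^2+\Bigl(\frac{2\rho}z-1\Bigr)d_j\Bigr)+\frac2z\cK(p,\pi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{det}]
Here all $d_j=0$, and we take $z=t$, $\rho=0$ and $w=1/t$. By \eqref{partials},
\[
\frac{d\Psi}{dt}=-\frac{\cR+v}{2}+v-\frac v2=-\frac\cR2 .
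\]
The $q_j$ are affine and $t\,\E|X|\to0$, so $\Psi\to0$ as $t\to0$. By convexity,
\[
\E|\tilde f-\eta|^2\le\int_0^1\cR\,dt=-2\Psi(1,0,1),
\]
and \eqref{endpoint} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{proj}}\label{app:proj}

The key step is a lower bound on the gain from averaging out the added noise.

\begin{lemma}\label{gain}
Assume \eqref{param}, with $0<\nu<1$ and $\nu^2/(4(1-\nu))\le t\le1$. Then
\[
(1-t)\bigl(wd-(1-\nu)v\bigr)\le\cR-\bar\cR .
\]
\end{lemma}

\begin{proof}
Let $\epsilon=X-\eta$. Given $X$, draw $J$ from $\lambda(X)$, and set
\[
Z=P_J(X),\qquad N=Z-g(X),\qquad G=g(X)-\E g(X).
\]
Then $\E[N\mid X]=0$ and $\E|N|^2=v$. Write $G=B\epsilon+H$, where $B=\E\nabla g(X)$. By Stein's identity, $H$ is orthogonal in $L^2$ to all affine functions of $\epsilon$. By \eqref{jac}, $B$ is symmetric and positive semidefinite. Let $N_J$, $G_J$ and $H_J$ be the conditional expectations of $N$, $G$ and $H$ given $J$.

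\emph{Step 1: an identity for $d$.} Apply Stein's identity to $\sum_j\lambda_jh_j$, where the $h_j$ are affine vector fields. Since $zw=\nu$, this gives
\begin{equation}\label{steinJ}
\E\ip{h_J(X)}{\epsilon-\nu N}=w\,\E\dv h_J(X).
\end{equation}
Constant fields yield $\E[\epsilon\mid J]=\nu N_J$. Next take $h_j(x)=P_j(x)-\E[Z\mid J=j]$, whose divergence is $d_j$. Then $h_J(X)=\Pi_J(\epsilon-\E[\epsilon\mid J])$, so
\[
\E\ip{h_J(X)}{\epsilon}=\E|h_J(X)|^2=\E\ip{h_J(X)}{Z}.
\]
Hence \eqref{steinJ} reads $wd=\E\ip{Z-\E[Z\mid J]}{Z-\nu N}$. Up to the constant $\E g(X)$, we have $Z=N+G$ and $Z-\nu N=(1-\nu)N+G$. As $\E\ip NG=0$, it follows that
\begin{equation}\label{didentity}
wd=(1-\nu)v+\E|G|^2-\E Q,\qquad Q=\ip{N_J+G_J}{(1-\nu)N_J+G_J}.
\end{equation}

\emph{Step 2: a lower bound on $Q$.} Let $y=G_J+(1-\nu/2)N_J$, so that $Q=|y|^2-\nu^2|N_J|^2/4$. Since $G_J=\nu BN_J+H_J$, we have
\[
y-H_J=\bigl(\nu B+(1-\nu/2)\bI\bigr)N_J .
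\]
As $B\succeq0$, this implies $(1-\nu/2)|N_J|\le|y|+|H_J|$. With $\kappa=\nu/(2-\nu)<1$, maximizing over $|y|$ gives
\[
-Q\le\kappa^2(|y|+|H_J|)^2-|y|^2\le\frac{\kappa^2}{1-\kappa^2}|H_J|^2=\frac{\nu^2}{4(1-\nu)}|H_J|^2\le t|H_J|^2 .
\]
By \eqref{didentity} and Jensen's inequality,
\begin{equation}\label{K}
wd-(1-\nu)v\le\E|G|^2+t\,\E|H|^2 .
\end{equation}

\emph{Step 3: the gain.} Corresponding coordinates of $X$ and $\bY$ have correlation $\sqrt t$. By Mehler's formula, conditioning on $\bY$ keeps the Hermite components of $G$ orthogonal and multiplies the squared $L^2$ norm of the component of degree $k$ by $t^k$. The component of degree one is $B\epsilon$, and $H$ collects all degrees $k\ge2$. Therefore
\begin{align*}
\cR-\bar\cR=\E|G|^2-\E\bigl|\E[G\mid\bY]\bigr|^2
&\ge(1-t)\E|B\epsilon|^2+(1-t^2)\E|H|^2\\
&=(1-t)\bigl(\E|G|^2+t\,\E|H|^2\bigr).
\end{align*}
Together with \eqref{K}, this proves the lemma.
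\end{proof}

We now evaluate $\Psi$ along the curve \eqref{path}, using \eqref{param}, and denote derivatives in $\nu$ by primes. Let $k(\nu)=(1-\nu)z(\nu)$. Substituting $w=\nu/z$ and $\rho'=1/(2(1-\nu))$ in \eqref{partials}, we get
\begin{align}
\Psi'&=z'\Bigl(-\frac{\cR+v}2+wd+\nu v\Bigr)+\frac{d+zv}{2}(1-wz')-\frac d{2(1-\nu)}\notag\\
&=-\frac{z'}2\cR+\frac{k'}{2(1-\nu)}\bigl(wd-(1-\nu)v\bigr).\label{dpsi}
\end{align}

For $\nu_0<\nu<\gamma$, the function $k$ is constant, so $\Psi'=-z'\cR/2\le-z'\bar\cR/2$.

For $\nu<\nu_0$, we have $t=\alpha(\nu)$, $z'=\nu/(1-\nu)$ and $k'=\nu(1-t)$. Hence $k'/(1-\nu)=(1-t)z'$. To check the hypothesis of Lemma~\ref{gain}, note that
\[
\frac{(1-\nu)\alpha(\nu)}{\nu}=\frac12-\sum_{i\ge1}\frac{\nu^i}{(i+1)(i+2)}
\]
is positive and decreasing. So, for $\nu\le\gamma_*<4/5$,
\[
\frac{(1-\nu)\alpha(\nu)}{\nu^2}\ge\frac{1-\gamma_*}{\gamma_*^2}>\frac5{16}>\frac14 .
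\]
Lemma~\ref{gain} and \eqref{dpsi} now give $\Psi'\le-z'\bar\cR/2$ on this part of the curve as well.

As $\nu\to0$, we have $z\to0$, $\rho\to0$ and $z\,\E|X|^2=z|\eta|^2+\nu n\to0$. Since the $q_j$ are quadratic, $\Psi\to0$. At $\nu=\gamma$, we have $z=\gamma$, $w=1$ and $2\rho/z-1=\alpha(\gamma)$. By convexity,
\[
\E|\tilde f_\gamma-\eta|^2\le\frac1\gamma\int_0^\gamma\bar\cR\,z'\,d\nu\le-\frac2\gamma\Psi\bigl(\gamma,-\tfrac12\log(1-\gamma),1\bigr),
\]
and \eqref{endpoint} concludes the proof. \qed

\subsection{Proofs of Proposition~\ref{bayes} and Theorem~\ref{aff}}\label{app:aff}

The first lemma is the domination argument of \citet{Coh66}, with intercepts.

\begin{lemma}\label{cohen}
For any $(A,b)$ there is a pair $(A',b')$, with $A'$ symmetric and $0\preceq A'\preceq\bI$, such that $\E|A'\bY+b'-\eta|^2\le\E|A\bY+b-\eta|^2$ for every $\eta\in\R^n$.
\end{lemma}

\begin{proof}
Write $\bI-A=OS$, with $O$ orthogonal and $S$ symmetric positive semidefinite. Let $H=\max(\bI,S)^{-1}$ in the sense of functional calculus, and set $A'=\bI-HS$ and $b'=HO^\top b$. The new bias is $HO^\top\{b-(\bI-A)\eta\}$, and its norm is at most that of the old bias. Since $\Tr S\ge\Tr(OS)$, the variances satisfy
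\[
|A'|^2\le|\bI-S|^2=n-2\Tr S+|S|^2\le|\bI-OS|^2=|A|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bayes}]
By Lemma~\ref{cohen}, we may assume that each $A_j$ is symmetric with $0\preceq A_j\preceq\bI$. We discard the indices $j$ that have probability zero. Let $Y_t=t\eta+W_t$, where $W$ is a standard Brownian motion in $\R^n$ independent of $(J,\eta)$, and identify $\bY$ with $Y_1$.

Fix $t\in(0,1)$ and put $\tau=1-t$. Define the following functions of $y\in\R^n$:
\begin{gather*}
\lambda_j=\mathbb P(J=j\mid Y_t=y),\qquad\theta_j=\E[\eta\mid J=j,Y_t=y],\qquad C_j=\operatorname{Cov}(\eta\mid J=j,Y_t=y),\\
\mu=\sum_j\lambda_j\theta_j,\qquad\Delta_j=\theta_j-\mu,\qquad\Sigma=\sum_j\lambda_j\Delta_j\Delta_j^\top,\qquad C=\Sigma+\sum_j\lambda_jC_j .
\end{gather*}
Thus $\mu$ and $C$ are the posterior mean and covariance of $\eta$. The posterior is the prior tilted by $\exp(\ip\eta y-t|\eta|^2/2)$. Hence these functions and all their derivatives are bounded, and
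\begin{equation}\label{derivs}
\nabla\lambda_j=\lambda_j\Delta_j,\qquad\nabla\Delta_j=C_j-C .
\end{equation}
Inside expectations, they are evaluated at $y=Y_t$. Let $\delta(t)=\E|\Delta_J|^2=\E\Tr\Sigma$.

We use the identity of \citet{GSV05}: for any random vector $\eta$ with finite second moment,
\[
I(\eta;Y_1)=\frac12\int_0^1\E\bigl|\eta-\E[\eta\mid Y_t]\bigr|^2dt .
\]
Applying it both unconditionally and given $J$, we get
\[
I(J;\bY)=I(\eta;\bY)-I(\eta;\bY\mid J)=\frac12\int_0^1\delta(t)\,dt .
\]
Let $U=\E|\E[\eta\mid\bY]-\eta|^2-\E|\hat f_J-\eta|^2$. It is enough to prove that
\begin{equation}\label{goal}
U\le\delta(t)/t\qquad\text{for every }t\in(0,1),
\end{equation}
since then $U=\int_0^12tU\,dt\le4I(J;\bY)$.

\emph{Step 1: comparison with a two-stage rule.} Set
\[
\bar A=\sum_j\lambda_jA_j,\qquad\tilde A_j=A_j-\bar A,\qquad L=\bI-\tau\bar A,\qquad L_j=\bI-\tau A_j,\qquad M_j=L\tilde A_j .
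\]
Note that $0\preceq L\preceq\bI$ and $\sum_j\lambda_j\tilde A_j=\sum_j\lambda_jM_j=0$. Write $Y_1=Y_t+\tau\eta+W'$, where $W'\sim\cN(0,\tau\bI)$ is independent of $(J,\eta,Y_t)$. The rule $\mu+\bar A(Y_1-Y_t-\tau\mu)$ has error $L(\mu-\eta)+\bar AW'$. Since $Y_1$ is sufficient for $\eta$ in the pair $(Y_t,Y_1)$,
\[
\E\bigl|\E[\eta\mid\bY]-\eta\bigr|^2\le\E\Tr(L^2C)+\tau\E|\bar A|^2
=\E\Tr(L^2\Sigma)+\E\Tr(L^2C_J)+\tau\E|\bar A|^2 .
\]
On the other hand, $\hat f_J-\eta=(A_JY_t+b_J)-L_J\eta+A_JW'$. Keeping only the conditional variance given $(J,Y_t)$, we get
\[
\E|\hat f_J-\eta|^2\ge\E\Tr(L_J^2C_J)+\tau\E|A_J|^2 .
\]
Now $L^2-L_j^2=\tau(M_j+M_j^\top)-\tau^2\tilde A_j^2$ and $\E|A_J|^2-\E|\bar A|^2=\E|\tilde A_J|^2\ge\E|M_J|^2$. Therefore
\begin{equation}\label{step1}
U\le\E\Tr(L^2\Sigma)+\tau\bigl(2\E\ip{M_J}{C_J}-\E|M_J|^2\bigr).
\end{equation}

\emph{Step 2: integration by parts.} Let $e_1,\dots,e_n$ be the canonical basis, and define
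\[
h=\frac1tM_JW_t-\sum_a(\partial_aM_J)e_a .
\]
Given $(J,\eta)$, this is a smooth function of $Y_t\sim\cN(t\eta,t\bI)$. Stein's identity gives $\E\ip{\psi}{h}=\E\ip{\nabla\psi}{M_J}$ for every smooth vector field $\psi$ with derivatives of polynomial growth, which may depend on $(J,\eta)$. Take $\psi=\Delta_J$. By \eqref{derivs} and $\E[M_J\mid Y_t]=0$,
\[
\E\ip{\Delta_J}{h}=\E\ip{C_J}{M_J}.
\]
Now take $\psi=h$ and integrate by parts once more. This gives the usual isometry for the Gaussian divergence operator \citep[see][]{Nua06}:
\[
\E|h|^2=\frac1t\E|M_J|^2+\Gamma,\qquad\Gamma=\E\sum_{a,b}\ip{(\partial_aM_J)e_b}{(\partial_bM_J)e_a}.
\]
Since $2\ip{\Delta_J}h\le|\Delta_J|^2/t+t|h|^2$, we obtain
\begin{equation}\label{step2}
2\E\ip{M_J}{C_J}-\E|M_J|^2\le\delta(t)/t+t\Gamma .
\end{equation}

\emph{Step 3: the term $\Gamma$.} By \eqref{derivs}, $G_a:=\partial_a\bar A=\sum_k\lambda_k\ip{\Delta_k}{e_a}A_k$, and
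\[
\partial_aM_j=-\tau G_a\tilde A_j-LG_a .
\]
For matrices $S$ and $V$ with $\|S\|_{\rm op}\le1$, the Cauchy--Schwarz inequality and $A_k^2\preceq A_k$ give
\begin{align}
\sum_{a,b}\ip{SG_aVe_b}{SG_bVe_a}
&=\sum_{k,l}\lambda_k\lambda_l\ip{SA_kV\Delta_l}{SA_lV\Delta_k}\notag\\
&\le\sum_{k,l}\lambda_k\lambda_l|A_kV\Delta_l|^2\le\Tr(V^\top\bar AV\Sigma).\label{CS}
\end{align}
When $\Gamma$ is expanded, the terms that are linear in $\tilde A_J$ vanish, because $\E[\tilde A_J\mid Y_t]=0$. We bound the two remaining terms by \eqref{CS}, with $(S,V)=(\bI,\tilde A_J)$ and $(S,V)=(L,\bI)$. Since
\[
\sum_j\lambda_j\tilde A_j\bar A\tilde A_j\preceq\sum_j\lambda_j\tilde A_j^2\preceq\sum_j\lambda_jA_j^2\preceq\bar A,
\]
we find that $\Gamma\le(\tau^2+1)\E\Tr(\bar A\Sigma)\le2\E\Tr(\bar A\Sigma)$.

Combining this with \eqref{step1} and \eqref{step2}, we get
\[
U\le\E\Tr\bigl[(L^2+2t\tau\bar A)\Sigma\bigr]+\tau\delta(t)/t .
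\]
Finally, $L^2+2t\tau\bar A=\bI-\tau^2(2\bar A-\bar A^2)\preceq\bI$. Hence $U\le\delta(t)+\tau\delta(t)/t=\delta(t)/t$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aff}]
Let $r_j(\eta)$ be the risk of $\hat f_j$ at $\eta$, and let
\[
r(\eta)=\min_{\lambda\in\Lambda^K}\Bigl\{\sum_j\lambda_jr_j(\eta)+4\cK(\lambda,\pi)\Bigr\}=-4\log\sum_j\pi_je^{-r_j(\eta)/4}.
\]
This function is continuous. Denote the minimizer by $\lambda(\eta)$. If $\eta$ has a finitely supported prior, draw $J$ from $\lambda(\eta)$. Then $I(J;\bY)\le I(J;\eta)\le\E\cK(\lambda(\eta),\pi)$. By Proposition~\ref{bayes}, the Bayes risk of every such prior is at most $\E r(\eta)$.

Let $(\eta_i)_{i\ge1}$ be dense in $\R^n$, and fix $N$. Consider the set of vectors $x\in\R^N$ for which some estimator has risk at most $x_i$ at $\eta_i$ for all $i\le N$. This set is nonempty and convex. Suppose it were disjoint from the open convex set $\{x:x_i<r(\eta_i)+1/N,\ i\le N\}$. A separating hyperplane would then have a nonnegative normal vector. After normalization, this vector would be a prior on $\{\eta_1,\dots,\eta_N\}$ with Bayes risk at least $\E r(\eta)+1/N$, a contradiction. Hence there is an estimator $\tilde f_N$ whose risk at $\eta_i$ is at most $r(\eta_i)+1/N$ for all $i\le N$.

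The sequence $(\tilde f_N)$ is bounded in $L^2(\cN(\eta_1,\bI))$, so it has a weak limit point $\tilde f$. By Mazur's lemma, there are convex combinations of $\{\tilde f_k:k\ge N\}$ that converge to $\tilde f$ in norm as $N\to\infty$. Along a subsequence, they converge Lebesgue almost everywhere. By convexity and Fatou's lemma, the risk of $\tilde f$ at each $\eta_i$ is at most $r(\eta_i)$. By Fatou's lemma again, this risk is lower semicontinuous in $\eta$. Since $r$ is continuous, the bound holds on all of $\R^n$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Barron(1987)]{Bar87}
Barron, A. R. (1987). Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation} 85--91. Springer.

\bibitem[Bellec(2018)]{Bel18}
Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators. \emph{Ann. Statist.} \textbf{46} 30--59.

\bibitem[Catoni(2004)]{Cat04}
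Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. \textbf{1851}. Springer.

\bibitem[Cohen(1966)]{Coh66}
Cohen, A. (1966). All admissible linear estimates of the mean vector. \emph{Ann. Math. Statist.} \textbf{37} 458--463.

\bibitem[Dai et~al.(2014)]{DRXZ14}
Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2014). Aggregation of affine estimators. \emph{Electron. J. Stat.} \textbf{8} 302--327.

\bibitem[Dai et~al.(2012)]{DRZ12}
Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} \textbf{40} 1878--1905.

\bibitem[Dalalyan and Salmon(2012)]{DS12}
Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for aggregation of affine estimators. \emph{Ann. Statist.} \textbf{40} 2327--2355.

\bibitem[Dalalyan and Tsybakov(2008)]{DT08}
Dalalyan, A. S. and Tsybakov, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} \textbf{72} 39--61.

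\bibitem[Donoho et~al.(1992)]{DJHS92}
Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S. (1992). Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{54} 41--81.

\bibitem[George et~al.(2006)]{GLX06}
George, E. I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. \emph{Ann. Statist.} \textbf{34} 78--91.

\bibitem[Guo et~al.(2005)]{GSV05}
Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} \textbf{51} 1261--1282.

\bibitem[Guo et~al.(2024)]{GGWM24}
Guo, Y., Ghosh, S., Weng, H. and Maleki, A. (2024). A note on the minimax risk of sparse linear regression. arXiv:2405.05344.

\bibitem[H{\o}gsgaard et~al.(2026)]{HRW26}
H{\o}gsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

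\bibitem[Leung and Barron(2006)]{LB06}
Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} \textbf{52} 3396--3410.

\bibitem[Nemirovski(2000)]{Nem00}
Nemirovski, A. (2000). Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics}. Lecture Notes in Math. \textbf{1738} 85--277. Springer.

\bibitem[Nualart(2006)]{Nua06}
Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

\bibitem[Peng(2026)]{Peng26}
Peng, J. (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

\bibitem[Rigollet and Tsybakov(2011)]{RT11}
Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} \textbf{39} 731--771.

\bibitem[Rigollet and Tsybakov(2012)]{RT12}
Rigollet, P. and Tsybakov, A. B. (2012). Sparse estimation by exponential weighting. \emph{Statist. Sci.} \textbf{27} 558--575.

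\bibitem[Su and Cand\`es(2016)]{SC16}
Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann. Statist.} \textbf{44} 1038--1068.

\bibitem[Tsybakov(2003)]{Tsy03}
Tsybakov, A. B. (2003). Optimal rates of aggregation. In \emph{Learning Theory and Kernel Machines}. Lecture Notes in Comput. Sci. \textbf{2777} 303--313. Springer.

\bibitem[Yang(2000)]{Yang00}
Yang, Y. (2000). Mixing strategies for density estimation. \emph{Ann. Statist.} \textbf{28} 75--87.

\bibitem[Zellner(1986)]{Zel86}
Zellner, A. (1986). On assessing prior distributions and Bayesian regression analysis with $g$-prior distributions. In \emph{Bayesian Inference and Decision Techniques} 233--243. North-Holland.

\end{thebibliography}

\end{document}
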